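\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\om}{\omega}
\newcommand{\wo}{\widehat{\omega}}
\newcommand{\z}{\zeta}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\Tm}{\mathcal{T}_\mu}
\newcommand{\BT}{\widetilde{\mathcal{T}}_\mu}
\newcommand{\hm}{\widehat{\mu}}

\begin{document}

\title[Toeplitz operators and regular weights]{Toeplitz operators on
Bergman spaces induced by regular weights: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
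For a regular weight $\om$ on the unit disc and $1<p,q<\infty$, Pel\'aez,
R\"atty\"a and Sierra determined the positive measures $\mu$ whose Toeplitz
operator $\Tm:A^p_\om\to A^q_\om$ is bounded or compact. We give a short
self-contained proof of their results, norm estimates included. The main point
is that the Taylor coefficients of the Bergman kernel increase. This reduces the
$L^p$-boundedness of the Bergman projection to the theorem of M.~Riesz on
circles and an inequality of Hilbert type on the radius. No off-diagonal
estimate of the kernel is needed.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\om$ be a radial weight on the unit disc $\D$, that is, a nonnegative
integrable function of $|z|$, and suppose that
$\wo(z)=\int_{|z|}^1\om(s)\,ds$ is positive on $\D$. We write
$\om(E)=\int_E\om\,dA$, where $dA=dx\,dy/\pi$. For $0<p<\infty$, the Bergman
space $A^p_\om$ is formed by the analytic functions in
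$L^p_\om=L^p(\D,\om\,dA)$. The weight is doubling, $\om\in\DD$, if
$\wo(r)\le C\wo(\frac{1+r}2)$ for $0\le r<1$. It is regular, $\om\in\R$, if in
addition $\om(r)\asymp\wo(r)/(1-r)$.

Denote by $B_z$ the reproducing kernel of $A^2_\om$ at $z$, and by
$\langle\cdot,\cdot\rangle$ the pairing of $L^2_\om$. The Bergman projection is
$P_\om h(z)=\langle h,B_z\rangle$. The Toeplitz operator of a positive Borel
measure $\mu$ on $\D$ and its Berezin transform are
    $$
    \Tm f(z)=\int_\D f\,\overline{B_z}\,d\mu,\qquad
    \BT(z)=\frac{\langle\Tm B_z,B_z\rangle}{\|B_z\|^2_{A^2_\om}}.
    $$
One calls $\mu$ a $q$-Carleson measure for $A^p_\om$ when
$Id:A^p_\om\to L^q_\mu$ is bounded. The Carleson squares are $S(0)=\D$ and
    $$
    S(a)=\Big\{\rho e^{i\theta}:|a|\le\rho<1,\
    |\theta-\arg a|\le\tfrac{1-|a|}2\Big\},\quad a\in\D\setminus\{0\}.
    $$
The set $S(0)$ is included in order to detect a point mass at the origin, which
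lies in no other square. Throughout, $p'=p/(p-1)$ and
    $$
    \la=\frac1p+\frac1{q'}.
    $$

The purpose of this note is to give a simple proof of the following theorem of
Pel\'aez, R\"atty\"a and Sierra \cite[Theorem~1]{PRS}.

\begin{theorem}\label{th:1}
Suppose that $\om\in\R$ and $1<p\le q<\infty$. For a positive Borel measure
$\mu$ on $\D$, these conditions are equivalent:
\begin{enumerate}
\item[\rm(i)] $\Tm$ is bounded from $A^p_\om$ to $A^q_\om$;
\item[\rm(ii)] $\BT(z)/\om(S(z))^{\la-1}$ is bounded on $\D$;
\item[\rm(iii)] for some, or equivalently for every, $s\in(0,\infty)$, $\mu$ is
an $s\la$-Carleson measure for $A^s_\om$;
\item[\rm(iv)] $\mu(S(z))/\om(S(z))^\la$ is bounded on $\D$.
\end{enumerate}
With constants independent of $\mu$,
    \begin{equation}\label{eq:norms}
    \|\Tm\|_{A^p_\om\to A^q_\om}
    \asymp\sup_{z\in\D}\frac{\BT(z)}{\om(S(z))^{\la-1}}
    \asymp\|Id\|^{s\la}_{A^s_\om\to L^{s\la}_\mu}
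    \asymp\sup_{z\in\D}\frac{\mu(S(z))}{\om(S(z))^\la}.
    \end{equation}
\end{theorem}

The argument in \cite{PRS} rests on three earlier results: the $L^p$-estimates
of the kernels and the duality $(A^p_\om)^\star\simeq A^{p'}_\om$, both from
\cite{PR16}, and the embedding theorems of \cite{PR15,PRS15}. Extensions to
other weights, exponents and domains appear in \cite{DL,DLW,DGWW}. The upper
kernel estimates now have a more direct proof, by means of the off-diagonal
bound of Pennanen, R\"atty\"a, Wang and Wu \cite{PRWW}, which is derived from
estimates for the higher differences of the reciprocal moments of $\om$. The
duality amounts to the boundedness of $P_\om$ on $L^p_\om$. For all $\om\in\DD$
this is due to Pel\'aez and R\"atty\"a \cite[Theorem~7]{PR21}, and Li and Wang
\cite{LW} have reproved it by combining off-diagonal bounds with
non-homogeneous Calder\'on--Zygmund theory.

We use none of these results. Since the moments of $\om$ decrease, $B_z$ is the
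Cauchy kernel times a power series in $\overline z\z$ with nonnegative
coefficients. Together with the size of $B_z(z)$, this gives the boundedness of
$P_\om$ in a few lines (Proposition~\ref{pr:P}). The $L^p$-estimate of the
kernel then follows in one line, and the rest is the sub-mean value inequality.
The only nonelementary tool is the classical theorem of M.~Riesz.

The same ingredients give the compact version of Theorem~\ref{th:1}, stated as
Theorem~\ref{th:compact} below, and also the case $q<p$
\cite[Theorem~2]{PRS}. To state the latter, let
$\varrho(z,\z)=|z-\z|/|1-\overline z\z|$ and
$\Delta(z,r)=\{\z:\varrho(z,\z)<r\}$, and put
$\hm_r(z)=\mu(\Delta(z,r))/\om(\Delta(z,r))$.

\begin{theorem}\label{th:2}
Suppose that $\om\in\R$, $1<q<p<\infty$ and $0<r<1$. Put $t=\frac{pq}{p-q}$ and
$x=p+1-\frac pq$. For a positive Borel measure $\mu$ on $\D$, these conditions
are equivalent:
\begin{enumerate}
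\item[\rm(i)] $\Tm$ is compact from $A^p_\om$ to $A^q_\om$;
\item[\rm(ii)] $\Tm$ is bounded from $A^p_\om$ to $A^q_\om$;
\item[\rm(iii)] $\hm_r\in L^t_\om$;
\item[\rm(iv)] $\mu$ is an $x$-Carleson measure for $A^p_\om$;
\item[\rm(v)] $Id:A^p_\om\to L^x_\mu$ is compact;
\item[\rm(vi)] $\BT\in L^t_\om$.
\end{enumerate}
With constants independent of $\mu$,
    $$
    \|\Tm\|_{A^p_\om\to A^q_\om}\asymp\|\hm_r\|_{L^t_\om}
    \asymp\|Id\|^x_{A^p_\om\to L^x_\mu}\asymp\|\BT\|_{L^t_\om}.
    $$
\end{theorem}

Here our proof dispenses with the maximal Bergman projection, Khinchine's
inequality and the isomorphism of $A^p_\om$ with $\ell^p$, all of which are used
in \cite{PRS}. We do not consider the results of \cite{PRS} on Schatten classes.

The contribution of this note lies in the proofs, and several of their devices
are borrowed. The summation by parts in Proposition~\ref{pr:P} is the one behind
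the Enestr\"om--Kakeya theorem and Stechkin's theorem on multipliers of bounded
variation. Related multiplier arguments for radial Bergman projections occur in
\cite{Dos,Zey}, and connections between $P_\om$ and radial averaging operators
are studied in \cite{MOPR}. Lemma~\ref{le:K}(i) is well known, and
Lemma~\ref{le:K}(ii) merges \cite[Lemmas~7 and~8]{PRS} and is proved by the same
idea. Powers of kernels serve as test functions in \cite{DGWW}. The use of
subharmonicity and of random signs for Carleson measures follows Luecking
\cite{Lu83,Lu93}.

Section~\ref{sec2} treats the kernel and the projection, and
Section~\ref{sec3} the Toeplitz operators. Implicit constants may depend on
$\om$, the exponents and the radius of the pseudohyperbolic discs, but never on
$\mu$.

\section{Reproducing kernels and the Bergman projection}\label{sec2}

Let $\om\in\DD$ and put $v(z)=(1-|z|)\wo(z)$. By the doubling condition,
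$v(\z)\asymp v(z)$ whenever $1-|\z|\asymp1-|z|$, and $\om(S(z))\asymp v(z)$ on
$\D$. The monomials are orthogonal in $A^2_\om$, so
    $$
    B_z(\z)=K(\overline z\z),\qquad K(w)=\sum_{n=0}^\infty\alpha_nw^n,\qquad
    \frac1{\alpha_n}=2\int_0^1s^{2n+1}\om(s)\,ds.
    $$
Observe that the sequence $\{\alpha_n\}$ is increasing.

\begin{lemma}\label{le:K}
Let $\om\in\DD$.
\begin{enumerate}
\item[\rm(i)] $K(r)\asymp1/v(r)$ for $0\le r<1$. In particular,
$B_z(z)\asymp1/v(z)$.
\item[\rm(ii)] There is $\delta\in(0,1]$ such that $|B_z(\z)|\gtrsim1/v(z)$
whenever
    $$
    \big|\overline z\z-|z\z|\big|\le\delta(1-|z|)\quad\text{and}\quad
    1-|\z|\le2(1-|z|).
    $$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\rho=\frac{3+r}4$. Then $1/\alpha_n\ge\rho^{2n}\wo(\rho)$ and
$\rho^2-r\ge\frac{1-r}2$, so summing a geometric series gives
$K(r)\le2/((1-r)\wo(\rho))\lesssim1/v(r)$.

For the lower bound, let $N$ be the integer part of $\frac r{1-r}$, so that
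$r^N\ge e^{-1}$ and $2N+1\ge\frac1{2(1-r)}$. On the set where
$2^k<\frac{1-s}{1-r}\le2^{k+1}$ we have $s^{2N+1}\le e^{-2^{k-1}}$, and by
doubling the integral of $\om$ over this set is at most $C^{k+1}\wo(r)$. Hence
    $$
    \frac1{\alpha_N}\le2\wo(r)\Big(1+\sum_{k=0}^\infty C^{k+1}e^{-2^{k-1}}\Big)
    \lesssim\wo(r),\qquad
    K(r)\ge\frac{\alpha_Nr^N}{1-r}\gtrsim\frac1{v(r)}.
    $$

(ii) Put $w=\overline z\z$ and $r=|w|$, so that $1-|z|\le1-r\le3(1-|z|)$.
Since $K$ has positive coefficients and is convex on $[0,1)$, part (i) yields
    $$
    |K(w)-K(r)|\le|w-r|K'(r)\le2\delta K\Big(\frac{1+r}2\Big)
    \lesssim\delta K(r).
    $$
For small $\delta$ it follows that $|K(w)|\ge K(r)/2\asymp1/v(z)$.
\end{proof}

We write $M_p(r,h)$ for the norm of $\xi\mapsto h(r\xi)$ in $L^p(\T)$, where the
unit circle $\T$ carries normalized arc length. The theorem of M.~Riesz
\cite[Chapter~4]{Duren} reads as follows.

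\begin{lettertheorem}\label{th:Riesz}
For $1<p<\infty$ there is a constant $c_p$ such that the Cauchy integral
$\mathcal C\varphi(w)=\frac1{2\pi}\int_0^{2\pi}
\frac{\varphi(e^{it})}{1-we^{-it}}\,dt$ of each $\varphi\in L^p(\T)$ satisfies
$M_p(r,\mathcal C\varphi)\le c_p\|\varphi\|_{L^p(\T)}$ for $0\le r<1$.
\end{lettertheorem}

The next proof is the main step of the paper.

\begin{proposition}\label{pr:P}
If $\om\in\DD$ and $1<p<\infty$, then $P_\om:L^p_\om\to A^p_\om$ is bounded.
\end{proposition}

\begin{proof}
Write $G(w)=(1-w)K(w)=\sum_{n\ge0}d_nw^n$. Then $d_n\ge0$ because
$\{\alpha_n\}$ increases, and Lemma~\ref{le:K}(i) gives
    $$
    G(rs)\lesssim\frac1{\wo(rs)}\le L(r,s):=\frac1{\max\{\wo(r),\wo(s)\}},
    \quad 0\le r,s<1.
    $$
Let $h\in L^p_\om$ and $h_{s,n}(e^{it})=e^{-int}h(se^{it})$. Inserting
$K(w)=\sum_nd_nw^n/(1-w)$ in the definition of $P_\om$, we get
    $$
    P_\om h(re^{i\theta})=2\int_0^1\sum_{n=0}^\infty d_n(rs)^ne^{in\theta}\,
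    \mathcal Ch_{s,n}(rse^{i\theta})\,s\om(s)\,ds.
    $$
Put $\psi(s)=sM_p(s,h)$. As $\|h_{s,n}\|_{L^p(\T)}=M_p(s,h)$ for every $n$,
Minkowski's inequality and Theorem~\ref{th:Riesz} yield
    \begin{equation}\label{eq:radial}
    M_p(r,P_\om h)\le2c_p\int_0^1G(rs)\psi(s)\om(s)\,ds
    \lesssim\int_0^1L(r,s)\psi(s)\om(s)\,ds.
    \end{equation}
In the variable $y=\wo(s)$, the last operator has the Hilbert-type kernel
$1/\max\{x,y\}$, and we finish by the usual Schur argument. For $0<\gamma<1$,
    \begin{equation}\label{eq:schur}
    \int_0^1L(r,s)\frac{\om(s)}{\wo(s)^\gamma}\,ds
    \le\int_0^\infty\frac{y^{-\gamma}\,dy}{\max\{\wo(r),y\}}
    =\frac{\wo(r)^{-\gamma}}{\gamma(1-\gamma)}.
    \end{equation}
By \eqref{eq:radial}, H\"older's inequality and \eqref{eq:schur} with
$\gamma=1/p$,
    $$
    M_p^p(r,P_\om h)\lesssim\wo(r)^{-1/p'}
    \int_0^1L(r,s)\psi(s)^p\,\wo(s)^{1/p'}\om(s)\,ds.
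    $$
Integrating against $\om(r)\,dr$ and using \eqref{eq:schur} with $\gamma=1/p'$,
we obtain
$\|P_\om h\|^p_{A^p_\om}\lesssim\int_0^1\psi^p\om\,ds\le\|h\|^p_{L^p_\om}$.
\end{proof}

From now on $\om\in\R$. Fix $0<r<1$ and recall that $1-|\z|\asymp1-|z|$ for
$\z\in\Delta(z,r)$, and that, in terms of Euclidean discs,
    \begin{equation}\label{eq:discs}
    D\big(z,r(1-|z|)\big)\subset\Delta(z,r)
    \subset D\Big(z,\frac{2r}{1-r}(1-|z|)\Big).
    \end{equation}
By regularity, $\om\asymp v(z)/(1-|z|)^2$ on $\Delta(z,r)$, and so
$\om(\Delta(z,r))\asymp v(z)$. If $f$ is analytic and $0<s<\infty$, the
subharmonicity of $|f|^s$ therefore gives
    \begin{equation}\label{eq:mean}
    v(z)|f(z)|^s\lesssim\int_{\Delta(z,r)}|f|^s\om\,dA\le\|f\|^s_{A^s_\om}.
    \end{equation}
Divide by $v(z)$ and integrate against $\mu$. Since $\varrho$ is symmetric,
Fubini's theorem shows that
    \begin{equation}\label{eq:mu}
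    \int_\D|f|^s\,d\mu\lesssim\int_\D|f|^s\,\hm_r\,\om\,dA.
    \end{equation}
Finally, for $1<u<\infty$ define the test functions $g_{u,z}=v(z)^{1/u'}B_z$.
By \eqref{eq:mean} and Proposition~\ref{pr:P},
    \begin{equation}\label{eq:g}
    \|g_{u,z}\|_{A^u_\om}
    =\sup_{\|h\|_{L^{u'}_\om}\le1}v(z)^{1/u'}|P_\om h(z)|\lesssim1.
    \end{equation}

\section{Boundedness and compactness of Toeplitz operators}\label{sec3}

Each condition in Theorems~\ref{th:1} and~\ref{th:2} forces $\mu(\D)<\infty$:
use the function $f=1$, the square $S(0)$, or the fact that $|B_z|\gtrsim1$ on
$\D$ for $z$ near $0$. We thus assume that $\mu$ is finite. Then $\Tm f$ is
defined and analytic for $f\in L^1_\mu$, and in particular for $f=B_z$.

For any analytic $F$, termwise integration shows that
$\int_{|\z|<\rho}F\,\overline{B_z}\,\om\,dA\to F(z)$ as $\rho\to1^-$. If
$F\notin A^1_\om$, this limit is the meaning of $\langle F,B_z\rangle$. Hence,
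by Lemma~\ref{le:K}(i),
    \begin{equation}\label{eq:ber}
    \BT(z)\asymp v(z)\,(\Tm B_z)(z)=v(z)\int_\D|B_z|^2\,d\mu.
    \end{equation}

\begin{lemma}\label{le:dual}
Let $1<q<\infty$ and let $f$ be analytic in $\D$. Then
    $$
    \|\Tm f\|_{A^q_\om}\lesssim\sup_{\|g\|_{A^{q'}_\om}\le1}\int_\D|fg|\,d\mu
    $$
whenever the right-hand side is finite.
\end{lemma}

\begin{proof}
A constant $g$ shows that $f\in L^1_\mu$. If $h$ is bounded and has compact
support in $\D$, Fubini's theorem gives
$\langle\Tm f,h\rangle=\int_\D f\,\overline{P_\om h}\,d\mu$. Take the supremum
over such $h$ with $\|h\|_{L^{q'}_\om}\le1$, and apply Proposition~\ref{pr:P}.
\end{proof}

\subsection{The case $1<p\le q<\infty$}
In this range $\la\ge1$.

\begin{proof}[Proof of Theorem~\ref{th:1}]
Denote the four quantities in \eqref{eq:norms}, in order, by $N_1$, $N_2$,
$N_3(s)$ and $N_4$. For $a\ne0$, cut $S(a)$ along radii into
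$\lceil1/\delta\rceil$ pieces of angular width at most $\delta(1-|a|)$. Each
piece contains a point $z$ with $|z|=|a|$, and $|B_z|\gtrsim1/v(a)$ on that
piece by Lemma~\ref{le:K}(ii). Since moreover $B_0$ is a nonzero constant,
    \begin{equation}\label{eq:test}
    \mu(S(a))\lesssim v(a)^\sigma\sup_{|z|=|a|}\int_\D|B_z|^\sigma\,d\mu,
    \quad a\in\D,
    \end{equation}
for every fixed $\sigma>0$.

(i)$\Rightarrow$(ii). By \eqref{eq:ber} and \eqref{eq:mean},
    \begin{equation}\label{eq:12}
    \BT(z)\asymp v(z)^{1/p}\,(\Tm g_{p,z})(z)
    \lesssim v(z)^{\la-1}\|\Tm g_{p,z}\|_{A^q_\om}.
    \end{equation}
Thus $N_2\lesssim N_1$ by \eqref{eq:g}.

(ii)$\Rightarrow$(iv). By \eqref{eq:test} with $\sigma=2$ and \eqref{eq:ber},
    \begin{equation}\label{eq:24}
    \mu(S(a))\lesssim v(a)\sup_{|z|=|a|}\BT(z),
    \end{equation}
so $N_4\lesssim N_2$.

(iv)$\Rightarrow$(iii) for every $s$. By \eqref{eq:discs}, $\Delta(z,\frac15)$
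lies in $S(a)$, where $a=0$ if $|z|\le\frac34$ and $a=(2|z|-1)z/|z|$ otherwise.
As $1-|a|\asymp1-|z|$, we get $\hm_{1/5}\lesssim N_4v^{\la-1}$. Now
\eqref{eq:mu} and \eqref{eq:mean} give
    \begin{equation}\label{eq:43}
    \int_\D|f|^{s\la}\,d\mu
    \lesssim N_4\int_\D|f|^s\big(v|f|^s\big)^{\la-1}\om\,dA
    \lesssim N_4\|f\|^{s\la}_{A^s_\om},
    \end{equation}
that is, $N_3(s)\lesssim N_4$.

(iii) for one $s$ $\Rightarrow$ (iv). Choose a positive integer $m$ with
$u=ms>1$. By \eqref{eq:test} with $\sigma=u\la$,
    \begin{equation}\label{eq:34}
    \mu(S(a))\lesssim v(a)^\la\sup_{|z|=|a|}\int_\D|g_{u,z}^m|^{s\la}\,d\mu.
    \end{equation}
Since $\|g_{u,z}^m\|_{A^s_\om}=\|g_{u,z}\|^m_{A^u_\om}\lesssim1$, we have
$N_4\lesssim N_3(s)$.

(iii) for $s=1/\la$ $\Rightarrow$ (i). By H\"older's inequality,
    $$
    \int_\D|fg|\,d\mu\le N_3(1/\la)\|fg\|_{A^{1/\la}_\om}
    \le N_3(1/\la)\|f\|_{A^p_\om}\|g\|_{A^{q'}_\om},
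    $$
and Lemma~\ref{le:dual} gives $N_1\lesssim N_3(1/\la)$. This proves
\eqref{eq:norms} and the theorem.
\end{proof}

Compactness is handled by truncation. Let $\mu^\rho$ be the restriction of $\mu$
to $\{|\z|>\rho\}$. By \eqref{eq:mean} and Montel's theorem, a bounded sequence
in $A^s_\om$ has a subsequence converging uniformly on $\{|\z|\le\rho\}$, and on
this set $|B_z|\le K(\rho)$ for all $z$. Hence the Toeplitz operator and the
embeddings associated with $\mu-\mu^\rho$ are compact. Those associated with
$\mu$ are therefore compact if the norms of those associated with $\mu^\rho$
tend to zero as $\rho\to1^-$. This leads to \cite[Theorem~13]{PRS}.

\begin{theorem}\label{th:compact}
The equivalences in Theorem~\ref{th:1} remain true when the operators in
{\rm(i)} and {\rm(iii)} are required to be compact, and the quotients in
{\rm(ii)} and {\rm(iv)} are required to tend to zero as $|z|\to1^-$.
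\end{theorem}

\begin{proof}
As $|z|\to1^-$, the functions $g_{u,z}$ stay bounded in $A^u_\om$ and tend to
zero pointwise, hence also weakly. So $\|\Tm g_{p,z}\|_{A^q_\om}\to0$ if $\Tm$
is compact, and $\int_\D|g^m_{u,z}|^{s\la}\,d\mu\to0$, with $u=ms>1$, if the
embedding is compact. The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iv) and
(iii)$\Rightarrow$(iv) now follow from \eqref{eq:12}, \eqref{eq:24} and
\eqref{eq:34}.

If (iv) holds, then $\sup_\D\widehat{(\mu^\rho)}_{1/5}\,v^{1-\la}\to0$ as
$\rho\to1^-$, because $\Delta(z,\frac15)$ meets $\{|\z|>\rho\}$ only if
$1-|z|<2(1-\rho)$. For the measure $\mu^\rho$, this supremum can replace $N_4$
in \eqref{eq:43}. By \eqref{eq:norms} and truncation, (i) and (iii) follow.
\end{proof}

\subsection{The case $1<q<p<\infty$}
Now $\la=1-\frac1t$ and $x=p\la>1$. Note that
$\big|\overline z\z-|z\z|\big|\le2|z-\z|$. By \eqref{eq:discs} we may thus fix
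$\e\in(0,\frac12)$ so small that Lemma~\ref{le:K}(ii) applies whenever
$\varrho(z,\z)<2\e$. Let $\{\xi_j\}$ be a maximal set with
$\varrho(\xi_j,\xi_k)\ge\e$ for $j\ne k$, and put $\Delta_j=\Delta(\xi_j,\e)$
and $v_j=v(\xi_j)$. The discs $\Delta_j$ cover $\D$. Since the discs
$\Delta(\xi_j,\e/2)$ are disjoint, a comparison of areas shows that the discs
$\Delta(\xi_j,\rho)$ have bounded overlap for each fixed $\rho<1$. By the choice
of $\e$,
    \begin{equation}\label{eq:local}
    |B_z(\z)|\gtrsim1/v_j,\quad z,\z\in\Delta_j.
    \end{equation}
Let $z_j\in\overline{\Delta_j}$ be arbitrary, $1<u<\infty$, and let
$c=\{c_j\}$ be finitely supported. For $h\in L^{u'}_\om$, H\"older's inequality,
\eqref{eq:mean} and bounded overlap give
    $$
    \Big|\sum_jc_j\langle g_{u,z_j},h\rangle\Big|
    \le\|c\|_{\ell^u}\Big(\sum_jv(z_j)|P_\om h(z_j)|^{u'}\Big)^{1/u'}
    \lesssim\|c\|_{\ell^u}\|P_\om h\|_{A^{u'}_\om}.
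    $$
Therefore, by Proposition~\ref{pr:P} and as in \cite[Section~3.2]{PRS},
    \begin{equation}\label{eq:sum}
    \Big\|\sum_jc_jg_{u,z_j}\Big\|_{A^u_\om}\lesssim\|c\|_{\ell^u}.
    \end{equation}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Let $M$ be the $\ell^t$-norm of $\{\mu(\Delta_j)v_j^{-\la}\}$, so that
$M^t=\sum_jv_j(\mu(\Delta_j)/v_j)^t$. We show that
    $$
    \|\hm_r\|_{L^t_\om}\lesssim M\lesssim\|\BT\|_{L^t_\om}
    \lesssim\|\Tm\|\lesssim\|\hm_r\|_{L^t_\om}
    \quad\text{and}\quad
    M\lesssim\|Id\|^x\lesssim\|\hm_r\|_{L^t_\om}.
    $$

The two upper bounds by $\|\hm_r\|_{L^t_\om}$ come from \eqref{eq:mu} and
H\"older's inequality:
    $$
    \int_\D|fg|\,d\mu\lesssim\|\hm_r\|_{L^t_\om}\|f\|_{A^p_\om}\|g\|_{A^{q'}_\om},
    \qquad
    \int_\D|f|^x\,d\mu\lesssim\|\hm_r\|_{L^t_\om}\|f\|^x_{A^p_\om},
    $$
the first being combined with Lemma~\ref{le:dual}.

If $\Delta_j$ meets $\Delta(z,r)$, then $z\in\Delta(\xi_j,\rho)$ with
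$\rho=\frac{r+\e}{1+r\e}$. Hence
$\hm_r\lesssim\sum_j\mu(\Delta_j)v_j^{-1}\chi_{\Delta(\xi_j,\rho)}$, and bounded
overlap gives $\|\hm_r\|_{L^t_\om}\lesssim M$. By \eqref{eq:ber} and
\eqref{eq:local}, $\BT\gtrsim\mu(\Delta_j)/v_j$ on $\Delta_j$, whence
$M\lesssim\|\BT\|_{L^t_\om}$.

For the two remaining estimates, let $z_j\in\overline{\Delta_j}$, let $b$ and
$c$ be nonnegative finitely supported sequences, and let $\e_j=\pm1$ be
independent symmetric random signs. Put
    $$
    F=\sum_j\e_jb_jg_{p,z_j},\qquad H=\sum_j\e_jc_jg_{q',z_j}.
    $$
First choose $z_j$ to maximize the continuous function $\BT$ on
$\overline{\Delta_j}$. The signs are orthonormal, so \eqref{eq:ber} and
\eqref{eq:sum} yield
    $$
    \sum_jb_jc_jv_j^{1/t}\BT(z_j)\asymp\mathbb E\langle\Tm F,H\rangle
    \lesssim\|\Tm\|\,\|b\|_{\ell^p}\|c\|_{\ell^{q'}}.
    $$
Since $\frac1p+\frac1{q'}+\frac1t=1$, the converse of H\"older's inequality
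gives
    $$
    \|\BT\|^t_{L^t_\om}\lesssim\sum_jv_j\BT(z_j)^t\lesssim\|\Tm\|^t.
    $$
Next choose $z_j=\xi_j$. By Jensen's inequality and \eqref{eq:local},
    $$
    \mathbb E|F(\z)|^x\ge|\mathbb E(\e_jF(\z))|^x=b_j^x|g_{p,\xi_j}(\z)|^x
    \gtrsim b_j^xv_j^{-\la},\quad\z\in\Delta_j.
    $$
Bounded overlap and \eqref{eq:sum} then give
    $$
    \sum_jb_j^x\,\mu(\Delta_j)v_j^{-\la}\lesssim\mathbb E\int_\D|F|^x\,d\mu
    \lesssim\|Id\|^x\|b\|^x_{\ell^p}.
    $$
As $p/x=t'$, this says that $M\lesssim\|Id\|^x$.

We have proved the norm estimates, and with them the equivalence of (ii), (iii),
(iv) and (vi). If (iii) holds, then $\|\widehat{(\mu^\rho)}_r\|_{L^t_\om}\to0$
as $\rho\to1^-$ by dominated convergence, so (i) and (v) follow by truncation.
The implications (i)$\Rightarrow$(ii) and (v)$\Rightarrow$(iv) are trivial.
\end{proof}

\end{document}
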